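\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\injdim}{injdim}
\DeclareMathOperator{\GKdim}{GKdim}
\newcommand{\kk}{\Bbbk}
\newcommand{\m}{\mathfrak m}
\newcommand{\one}{\mathbf 1}
\newcommand{\NN}{\mathbb N}
\newcommand{\ot}{\mathbin{\overline{\otimes}}}
\newcommand{\Mod}{\textup{-Mod}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}

\begin{document}

\title[Module-finite weak Hopf algebras are Gorenstein]
{An elementary proof that module-finite weak Hopf algebras are Gorenstein}
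\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rogalski, Won and Zhang proved that a weak Hopf algebra finite over its affine center is a direct sum of Artin--Schelter Gorenstein, Auslander Gorenstein, Cohen--Macaulay algebras. We prove their theorem, in its general monoidal form, using a central regular sequence in place of dualizing complexes. The proof needs their hypothesis only for left modules.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

In the late 1990s Brown and Goodearl \cite{BG} raised the following question:
\[
\textit{Must a noetherian Hopf algebra have finite injective dimension?}
\tag{Q}
\]
Wu and Zhang \cite{WZ} gave a positive answer for affine noetherian PI Hopf algebras, and Brown \cite{Br} surveys the progress made since. Rogalski, Won and Zhang \cite{RWZ1} answered the analog of (Q) for weak Hopf algebras that are finite over an affine center. Their theorem applies to every algebra $A$ over a field $\kk$ that meets two conditions.

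\begin{hypothesis}\label{hyp:finite}
The center $Z(A)$ is a finitely generated $\kk$-algebra, and $A$ is a finite $Z(A)$-module.
\end{hypothesis}

\begin{hypothesis}\label{hyp:monoidal}
Each of the module categories $A\Mod$ and $A^{op}\Mod$ carries a monoidal product that is biexact and $\kk$-bilinear on morphisms, and for which all finite-dimensional modules have left duals.
\end{hypothesis}

\begin{theorem}[{\cite[Theorem 0.3]{RWZ1}}]\label{thm:main}
\leavevmode
\begin{enumerate}
\item Under Hypotheses~\ref{hyp:finite} and \ref{hyp:monoidal}, $A$ is a direct sum of finitely many indecomposable noetherian algebras $A_i$, each of which is Artin--Schelter Gorenstein, Auslander Gorenstein, Cohen--Macaulay and homogeneous, with $\injdim A_i=\GKdim A_i<\infty$. In particular, the injective dimension of $A$ is finite.
\item Hypothesis~\ref{hyp:monoidal} holds for every weak Hopf algebra. Thus part {\rm(1)} applies to the weak Hopf algebras that satisfy Hypothesis~\ref{hyp:finite}.
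\end{enumerate}
\end{theorem}

The only earlier proof we know of is the original one, to which both the sequel \cite{RWZ2} and the survey \cite{Br} refer. It first extracts from Hypothesis~\ref{hyp:monoidal} the condition
\[
\text{every $\Ext^i_A(-,A)$ is exact on left $A$-modules of finite length,}
\tag{L1}
\]
together with its right-hand version (R1). The difficulty lies in passing from these conditions to the conclusion. For this step, \cite{RWZ1} invokes the existence of a rigid Auslander dualizing complex and of a residue complex \cite{YZ}, and analyzes the latter in the derived category. It also needs vanishing results for bimodules over PI rings, and it obtains the Auslander and Cohen--Macaulay properties from a theorem of Stafford and Zhang \cite{SZ}.

We replace all of this by textbook commutative algebra, and obtain a sharper statement.

\begin{theorem}\label{thm:ring}
Let $A$ be an indecomposable algebra that is a finite module over a central polynomial subalgebra $R=\kk[z_1,\dots,z_d]$. The following are equivalent.
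\begin{enumerate}
\item $A$ satisfies {\rm(L1)}.
\item $A$ is a projective $R$-module, and $A/\m A$ is self-injective for every maximal ideal $\m$ of $R$.
\item $A$ is Artin--Schelter Gorenstein, Auslander Gorenstein, Cohen--Macaulay and homogeneous, and $\injdim A=\GKdim A=d$.
\end{enumerate}
\end{theorem}

Since (R1) does not appear, the half of Hypothesis~\ref{hyp:monoidal} that concerns $A^{op}\Mod$ can be dropped from Theorem~\ref{thm:main}(1).

The new step is the proof of (1)$\Rightarrow$(2). Complete $A$ at $\m$, take an indecomposable summand $C$, and factor out a maximal regular sequence from $\m$. By (L1) and Baer's criterion, the $\m$-torsion ideal of the quotient is injective and is generated by a nonzero central idempotent. This idempotent lifts to $C$, so it equals $1$. Hence the quotient is artinian and self-injective.

The surrounding steps draw on earlier work. The route through (L1), the use of completions, and the aim of splitting off an ideal of small dimension come from \cite{RWZ1}, which builds on \cite{BG,WZ}. Reduction modulo a regular sequence is the classical method of Bass \cite{Ba}. It is also familiar for module-finite algebras; see \cite{Sh} for a recent use. The implication (2)$\Rightarrow$(3) is known in substance from the theory of Gorenstein orders and injectively homogeneous rings \cite{Ni,GN,BM}, but we prove it directly.

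Section~\ref{sec:prelim} fixes terminology. The local argument occupies Section~\ref{sec:local} and is globalized in Section~\ref{sec:global}. Section~\ref{sec:weak} verifies Hypothesis~\ref{hyp:monoidal} for weak Hopf algebras, and Section~\ref{sec:monoidal} derives (L1) from it. The theorems are assembled in Section~\ref{sec:proofs}, and Section~\ref{sec:question} records a question. No result of \cite{RWZ1} is assumed.

\section{Preliminaries}\label{sec:prelim}

Modules are left modules unless stated otherwise. An algebra is \emph{indecomposable} if it is nonzero and its only central idempotents are $0$ and $1$.

\begin{definition}
Let $A$ be a noetherian $\kk$-algebra, and put $j(M)=\inf\{i\mid \Ext^i_A(M,A)\ne0\}$. Each condition below is imposed on both sides.
\begin{enumerate}
\item $A$ is \emph{Artin--Schelter (AS) Gorenstein} if $\injdim A=d<\infty$ and, for finite-dimensional $V$, the space $\Ext^i_A(V,A)$ is zero for $i\neq d$ and finite-dimensional for $i=d$.
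\item $A$ is \emph{Auslander Gorenstein} if $\injdim A<\infty$ and $j(N)\ge i$ whenever $N$ is a submodule of $\Ext^i_A(M,A)$ with $M$ finitely generated.
\item $A$ is \emph{Cohen--Macaulay} if $j(M)+\GKdim M=\GKdim A<\infty$ for all finitely generated $M\neq0$.
\item $A$ is \emph{homogeneous} if every nonzero submodule of $A$ has the same Gelfand--Kirillov dimension as $A$.
\end{enumerate}
\end{definition}

A noetherian ring $A$ is a finite direct sum of indecomposable rings $A_r$. These inherit (L1) from $A$, because $\Ext^i_{A_r}(V,A_r)=\Ext^i_A(V,A)$ for every $A_r$-module $V$.

Let $R$ be a commutative noetherian ring. A \emph{finite $R$-algebra} is an $R$-algebra $A$ that is finitely generated as an $R$-module. An $A$-module has finite length over $A$ exactly when it has finite length over $R$. We write $\dim_R$ for the Krull dimension of an $R$-module.

If $R$ is affine over $\kk$, then finite length means finite dimension over $\kk$, and $\GKdim M=\dim_R M$ for every finitely generated $A$-module $M$. To see the latter, choose finite-dimensional subspaces $U\subseteq A$ and $W\subseteq R$, both containing $1$, with $A=RU$, $R=\kk[W]$ and $U^2\subseteq WU$. Then $W^n\subseteq(WU)^n\subseteq W^{2n}U$, so $M$ has the same growth over $A$ as over $R$.

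The commutative algebra we use can be found in \cite{Ma}. We also use the fact that self-injectivity of a finite-dimensional algebra is left--right symmetric, and that injective modules over such an algebra are projective.

\section{Two local lemmas}\label{sec:local}

In this section $(R,\m)$ is a commutative noetherian local ring.

\begin{lemma}\label{lem:baer}
Let $B$ be a finite $R$-algebra such that $\Hom_B(-,B)$ is exact on modules of finite length. Then the ideal
\[
\Gamma=\{b\in B\mid \m^nb=0\text{ for some }n\}
\]
is an injective left $B$-module, and it is generated by a central idempotent.
\end{lemma}

\begin{proof}
Fix $a\geq1$ with $\m^a\Gamma=0$. Let $L$ be a left ideal of $B$ and $f\colon L\to\Gamma$ a homomorphism. By the Artin--Rees lemma, $L\cap\m^nB\subseteq\m^aL\subseteq\ker f$ for some $n$. So $f$ induces a map on the submodule $L/(L\cap\m^nB)$ of the finite length module $B/\m^nB$. By hypothesis this map extends to $B/\m^nB\to B$, and the image of the extension lies in $\Gamma$. Therefore
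\[
\text{there is $c\in\Gamma$ with $f(l)=lc$ for all $l\in L$.}
\tag{E2.1.1}\label{eq:baer}
\]
By Baer's criterion, $\Gamma$ is injective.

Applying \eqref{eq:baer} to the identity map of $\Gamma$ gives $e\in\Gamma$ with $\gamma e=\gamma$ for all $\gamma\in\Gamma$. We claim that also $e\gamma=\gamma$. No nonzero element of $B/\Gamma$ is killed by $\m$, so by prime avoidance some $y\in\m$ acts injectively on $B/\Gamma$. After replacing $y$ by $y^a$, we have $\Gamma=\{b\in B\mid yb=0\}$. The element $v=\gamma-e\gamma$ satisfies $\Gamma v=0$, so $by\mapsto bv$ is a well-defined homomorphism $By\to\Gamma$. By \eqref{eq:baer}, $v\in y\Gamma=0$, as claimed.

Thus $e$ is an identity element for the ideal $\Gamma$. It follows that $e^2=e$, that $\Gamma=Be$, and that $eb=ebe=be$ for all $b\in B$.
\end{proof}

\begin{lemma}\label{lem:local}
Suppose that $R$ is complete and regular, and let $C$ be an indecomposable finite $R$-algebra satisfying {\rm(L1)}. Then either $C$ is a torsion $R$-module, or $C$ is a free $R$-module and $C/\m C$ is self-injective.
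\end{lemma}

\begin{proof}
Let $x_1,\dots,x_t$ be any maximal $C$-regular sequence in $\m$. Put $I=(x_1,\dots,x_t)$ and $B=C/IC$. We claim that $B$ has finite length and is self-injective.

For $B$-modules $V$ we have Rees's natural isomorphisms
\[
\Ext^i_C(V,C)=0\quad(i<t),\qquad \Ext^t_C(V,C)\cong\Hom_C(V,C/IC).
\]
Indeed, these hold with the second argument $C$ replaced by any $C$-module $M$ on which the sequence is regular. This follows by induction on $t$, since $x_1V=0$ gives exact sequences
\[
0\to\Ext^{i-1}_C(V,M)\to\Ext^{i-1}_C(V,M/x_1M)\to\Ext^i_C(V,M)\to0.
\]
Hence (L1) shows that Lemma~\ref{lem:baer} applies to $B$. Write $\Gamma=Be$ with $e$ a central idempotent. Since the sequence is maximal, $\m$ is an associated prime of $B$, and so $e\neq0$.

As $C$ is $I$-adically complete, $e$ lifts to an idempotent $f\in C$. The $R$-modules $fC(1-f)$ and $(1-f)Cf$ are direct summands of $C$, and they vanish modulo $I$ because $e$ is central. By Nakayama's lemma they are zero, so $f$ is central. Since $C$ is indecomposable, $f=1$. Thus $B=\Gamma$, and the claim follows from Lemma~\ref{lem:baer}.

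The claim gives $\dim_RC\le t$. If $t<\dim R$, then $C$ is therefore torsion. If $t=\dim R$, then $C$ is free by the Auslander--Buchsbaum formula. In that case a regular system of parameters of $R$ is a maximal $C$-regular sequence, and the claim for this sequence says that $C/\m C$ is self-injective.
\end{proof}

\section{Algebras with self-injective fibers}\label{sec:global}

In this section $A$ is a finite module over a central polynomial subalgebra $R=\kk[z_1,\dots,z_d]$.

\begin{proposition}\label{prop:fibers}
If $A$ is indecomposable and satisfies {\rm(L1)}, then $A$ is projective over $R$ and $A/\m A$ is self-injective for every maximal ideal $\m$ of $R$.
\end{proposition}

\begin{proof}
Fix $\m$. Let $\widehat R$ be the $\m$-adic completion of $R$, which is flat over $R$, and write $\widehat M=\widehat R\otimes_RM$. An $\widehat A$-module $V$ of finite length is killed by a power of $\m$, so it has finite length over $A$ and $\widehat V=V$. Flat base change gives natural isomorphisms
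\[
\Ext^i_{\widehat A}(V,\widehat A)\cong\widehat R\otimes_R\Ext^i_A(V,A).
\]
So $\widehat A$ satisfies (L1). Applying Lemma~\ref{lem:local} to its indecomposable summands, we get a decomposition of algebras $\widehat A=F\oplus G$, where $G$ is $\widehat R$-torsion, $F$ is $\widehat R$-free, and $F/\m F$ is self-injective.

Let $T$ be the $R$-torsion submodule of $A$, and let $T'=\{a\in A\mid Ta=0\}$. Both are two-sided ideals. A nonzero element of $R$ kills $T$, and $A/T$ embeds in a free $R$-module. Hence $\widehat T$ is the $\widehat R$-torsion submodule of $\widehat A$, which is $G$. Next, $T'$ is the kernel of $a\mapsto(t_1a,\dots,t_sa)$, where the $t_j$ generate $T$ over $R$. By flatness, $\widehat{T'}=\{a\in\widehat A\mid Ga=0\}=F$.

The map $T'\oplus T\to A$ thus becomes an isomorphism after completion at every $\m$, so it is an isomorphism. Since $A$ is indecomposable and $1\notin T$, we conclude that $T=0$. So $\widehat A=F$ for every $\m$, which gives both assertions.
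\end{proof}

\begin{proposition}\label{prop:gorenstein}
Suppose that $A$ is projective over $R$ and that $A/\m A$ is self-injective for every maximal ideal $\m$ of $R$. Then $A$ is AS Gorenstein, Auslander Gorenstein, Cohen--Macaulay and homogeneous, and $\injdim A=\GKdim A=d$.
\end{proposition}

\begin{proof}
The hypothesis is left--right symmetric, so whatever we prove on one side holds on the other.

We first show that the bimodule $\omega=\Hom_R(A,R)$ is a projective left $A$-module. Let $P_\bullet\to\omega$ be a resolution by finitely generated free $A$-modules, and let $K=\ker(P_0\to\omega)$. The resolution splits over $R$. So $K$ is $R$-projective, and $P_\bullet/\m P_\bullet$ resolves
\[
\omega/\m\omega\cong\Hom_{R/\m}(A/\m A,R/\m).
\]
This $A/\m A$-module is injective, hence projective. Therefore $\Hom_A(P_\bullet,K)$, a complex of finitely generated projective $R$-modules, is exact in degree $1$ modulo every $\m$.

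Now a complex $X\xrightarrow{\alpha}Y\xrightarrow{\beta}Z$ of finite free $R_\m$-modules that is exact modulo $\m$ is itself exact. Indeed, lifting a suitable basis gives $Y=Y'\oplus Y''$, where $Y'\subseteq\alpha(X)$ and $\beta|_{Y''}$ is injective modulo $\m$, hence injective. We conclude that $\Ext^1_A(\omega,K)=0$, so $P_0\to\omega$ splits.

Thus $\omega$ is a summand of some $A^n$ as a left module, and likewise as a right module. Applying $\Hom_R(-,R)$ to the second statement shows that $A$ is a summand of $\omega^n$ as a left module. Moreover $\Hom_A(-,\omega)\cong\Hom_R(-,R)$, and projective $A$-modules are $R$-projective, so $\Ext^i_A(M,\omega)\cong\Ext^i_R(M,R)$ for every $A$-module $M$. Consequently each of the $R$-modules
\[
\Ext^i_A(M,A)\qquad\text{and}\qquad\Ext^i_R(M,R)
\]
is a summand of a finite direct sum of copies of the other.

This lets us read off everything from $R$. Since $R$ has global dimension $d$, we get $\injdim A\le d$. Let $M\ne0$ be finitely generated. The first nonzero $\Ext^i_R(M,R)$ occurs at $i=d-\dim_RM$. Also $\Ext^i_R(M,R)$ is supported on primes of height at least $i$, because $R_{\mathfrak p}$ has global dimension $\operatorname{ht}\mathfrak p$. Hence
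\[
j(M)=d-\GKdim M,\qquad \GKdim\Ext^i_A(M,A)\le d-i,
\tag{E3.2.1}\label{eq:grade}
\]
where the zero module has dimension $-\infty$.

Every nonzero submodule of $A$ is $R$-torsion-free and so has GK dimension $d$. Thus $A$ is homogeneous and $\GKdim A=d$, and the first formula in \eqref{eq:grade} is the Cohen--Macaulay property. If $N$ is a nonzero submodule of $\Ext^i_A(M,A)$, then $j(N)=d-\GKdim N\geq i$, which is the Auslander condition. Finally, if $V\ne0$ is finite-dimensional, then \eqref{eq:grade} says that $j(V)=d$ and that the finitely generated module $\Ext^d_A(V,A)$ is finite-dimensional. So $\injdim A=d$ and $A$ is AS Gorenstein.
\end{proof}

\section{Weak Hopf algebras}\label{sec:weak}

We write $\Delta(h)=h_1\otimes h_2$ and $\Delta(1)=1_1\otimes1_2=1'_1\otimes1'_2$. A \emph{weak bialgebra} \cite{BNS} is an algebra and coalgebra $H$ whose coproduct is multiplicative and which satisfies
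\begin{gather*}
\Delta^2(1)=1_1\otimes1_21'_1\otimes1'_2=1_1\otimes1'_11_2\otimes1'_2,\\
\epsilon(abc)=\epsilon(ab_1)\epsilon(b_2c)=\epsilon(ab_2)\epsilon(b_1c).
\end{gather*}
Put $\epsilon_s(h)=1_1\epsilon(h1_2)$ and $\epsilon_t(h)=\epsilon(1_1h)1_2$, and denote the images of these maps by $H_s$ and $H_t$. A \emph{weak Hopf algebra} is a weak bialgebra with an algebra antihomomorphism $S\colon H\to H$ such that
\[
S(h_1)h_2=\epsilon_s(h),\qquad h_1S(h_2)=\epsilon_t(h),\qquad S(h_1)h_2S(h_3)=S(h).
\]

We quote the following basic facts, valid for weak bialgebras of any dimension \cite{BCJ}. The maps $\epsilon_s$ and $\epsilon_t$ are idempotent, and $\Delta(1)\in H_s\otimes H_t$. The category $H\Mod$ is monoidal under
\[
M\ot N=\Delta(1)(M\otimes_\kk N),
\]
with the diagonal action and the associativity of $\otimes_\kk$. Its unit is $H_t$, with $h\cdot z=\epsilon_t(hz)$. The unit constraints are the restrictions of $\epsilon\otimes\id$ and $\id\otimes\epsilon$, with inverses $v\mapsto\epsilon_t(1_1)\otimes1_2v$ and $v\mapsto1_1v\otimes1_2$.

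The duals in the next lemma are the usual ones \cite[Lemma 5.1.2]{NV}. We verify the formulas because $H$ may be infinite-dimensional and $S$ need not be bijective.

\begin{lemma}\label{lem:weak}
Every weak Hopf algebra $H$ satisfies Hypothesis~\ref{hyp:monoidal}.
\end{lemma}

\begin{proof}
Since $\Delta(1)$ is idempotent, $M\ot N$ is a natural direct summand of the vector space $M\otimes_\kk N$. So $\ot$ is bilinear and biexact.

Let $V$ be a finite-dimensional module. Give $V^*=\Hom_\kk(V,\kk)$ the action $(h\phi)(v)=\phi(S(h)v)$, and choose dual bases $\{v_i\}$ and $\{v^i\}$. Define
\[
\coev(z)=\sum_i zv_i\otimes v^i\quad(z\in H_t),\qquad
\ev(\phi\otimes v)=\phi(1_1v)1_2\in H_t.
\]
The antipode axioms give $h_1zS(h_2)=\epsilon_t(hz)$ for $z\in H_t$, and $S(h_1)yh_2=\epsilon_s(yh)$ for $y\in H_s$. The first identity says that $\coev$ commutes with the action of each $h$. Taking $h=1$ shows that it lands in $V\ot V^*$. The second identity gives
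\[
\ev(h_1\phi\otimes h_2v)=\phi(\epsilon_s(1_1h)v)1_2
=\phi(1'_1v)\,\epsilon(1_1h1'_2)1_2=h\cdot\ev(\phi\otimes v).
\]
Since $\epsilon(\ev(\phi\otimes v))=\phi(v)$, the two composites in the definition of a left dual are
\[
v\mapsto\epsilon_t(1_1)1_2\,v\qquad\text{and}\qquad\phi\mapsto\phi(S(1_1)1_2\,\cdot\,).
\]
Both are identity maps, as $\epsilon_t(1_1)1_2=1=S(1_1)1_2$. For right modules, apply the same argument to the weak Hopf algebra $H^{op,cop}$, whose antipode is again $S$.
\end{proof}

\section{Monoidal categories and the condition (L1)}\label{sec:monoidal}

In this section $A$ satisfies Hypothesis~\ref{hyp:finite}, and $(A\Mod,\ot,\one)$ is a monoidal structure as in Hypothesis~\ref{hyp:monoidal}. Nothing is assumed about right modules. For finite-dimensional $V$ with left dual $V^*$, there are isomorphisms
\[
\begin{aligned}
\Hom_A(X\ot V,Y)&\cong\Hom_A(X,Y\ot V^*),\\
\Hom_A(V^*\ot X,Y)&\cong\Hom_A(X,V\ot Y),
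\end{aligned}
\tag{E5.0.1}\label{eq:adj}
\]
natural in $X$, $Y$ and $V$ \cite[Proposition 2.10.8]{EGNO}.

We need $V^*$ to be finite-dimensional. This is evident for weak Hopf algebras, and it is taken as an assumption in \cite[Corollary 6.7]{RWZ1}. Hypothesis~\ref{hyp:monoidal} does not state it, so we show that it is automatic. A reader who regards it as part of the hypothesis can skip the following lemma.

\begin{lemma}\label{lem:dual}
If $V$ and $W$ are finite-dimensional modules, then $V\ot W$, $\Hom_A(W,\one)$ and $V^*$ are finite-dimensional.
\end{lemma}

\begin{proof}
For $\lambda\in\kk^\NN$ and a module $X$, define $\lambda_X\colon X\to X^\NN$ by $x\mapsto(\lambda_nx)_n$. The images of the $\lambda_X$ span $X^\NN$ if and only if $X$ is finite-dimensional. Let $c_X\colon X^\NN\ot W\to(X\ot W)^\NN$ be the canonical map. By bilinearity,
\[
c_X\circ(\lambda_X\ot\id_W)=\lambda_{X\ot W}.
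\]
So $c_\one$ is onto. The functor $V\ot-$ is exact and preserves products by \eqref{eq:adj}. It therefore carries $c_\one$ to $c_V$, and $c_V$ is onto. The $\lambda_V$ are jointly surjective, and so are the $\lambda_V\ot\id_W$, because $-\ot W$ is a left adjoint. Hence the $\lambda_{V\ot W}$ are jointly surjective, and $V\ot W$ is finite-dimensional.

Next we show that $f\mapsto f\ot\id_W$ embeds $\Hom_A(W,\one)$ in the finite-dimensional space $\Hom_A(W\ot W,W)$. We use a standard argument on subobjects of $\one$ (cf.\ \cite[Proposition 1.17]{DM}). Suppose $f\ot\id_W=0$, and let $U$ be the image of $f$. By exactness $U\ot W=0$, and so $U\ot U=0$. Then both maps
\[
U\ot\one\to U\ot(\one/U)\to\one\ot(\one/U)
\]
are injective. Their composite is identified with the zero map $U\to\one\to\one/U$. Hence $U=0$.

Finally, $\End_A(V^*)\cong\Hom_A(V^*\ot V,\one)\cong\End_A(V)$ is finite-dimensional. So an ideal $J$ of finite codimension in $Z(A)$ kills $V^*$. The module $A/JA$ is finite-dimensional, and by the first two assertions so is
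\[
V^*\cong\Hom_A(A/JA,V^*)\cong\Hom_A((A/JA)\ot V,\one).\qedhere
\]
\end{proof}

The next argument is essentially that of \cite[Proposition 6.6]{RWZ1}, which adapts \cite[Lemma 1.11]{BG} and \cite[Lemma 3.4]{WZ}.

\begin{proposition}\label{prop:L1}
The algebra $A$ satisfies {\rm(L1)}.
\end{proposition}

\begin{proof}
For finite-dimensional $V$, the exact functor $-\ot V$ has an exact right adjoint, so it preserves projectives. It therefore turns a projective resolution of $\one$ into one of $V$, and \eqref{eq:adj} yields
\[
\Ext^i_A(V,A)\cong\Ext^i_A(\one,A\ot V^*),
\]
naturally in $V$. Let $E$ be a short exact sequence of finite-dimensional modules. The exact sequence $A\ot E$ consists of projectives, so it splits. Hence $A\ot E^*$, which as a sequence of vector spaces is $\Hom_A(A\ot E,A)$, is exact. The terms of $E^*$ are finite-dimensional by Lemma~\ref{lem:dual}, so $A\ot E^*$ also consists of projectives and splits. Thus $\Ext^i_A(E,A)\cong\Ext^i_A(\one,A\ot E^*)$ is exact.
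\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and \ref{thm:ring}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:ring}]
The implications (1)$\Rightarrow$(2) and (2)$\Rightarrow$(3) are Propositions~\ref{prop:fibers} and \ref{prop:gorenstein}. If $A$ is AS Gorenstein, then $\Ext^i_A(-,A)$ vanishes on finite-dimensional modules for all but one $i$. So (L1) follows from the long exact sequence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) By Proposition~\ref{prop:L1}, the noetherian algebra $A$ satisfies (L1). Each of its finitely many indecomposable summands $A_i$ then satisfies (L1) and Hypothesis~\ref{hyp:finite}. By Noether normalization of $Z(A_i)$, the algebra $A_i$ is finite over a central polynomial subalgebra. Now apply Theorem~\ref{thm:ring} to each $A_i$.

(2) This is Lemma~\ref{lem:weak}.
\end{proof}

\section{A further question}\label{sec:question}

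Our argument relies on central regular sequences and on completion over the center. It therefore does not address the affine noetherian PI weak Hopf algebras of \cite[Question 8.1]{RWZ1}. Theorem~\ref{thm:ring} suggests a one-sided, ring-theoretic form of that problem.

\begin{question}
Is every indecomposable affine noetherian PI algebra that satisfies (L1) AS Gorenstein?
\end{question}

\end{document}
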